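\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\per}{P_\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\Fb}{\overline{\Phi}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\inr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\title{The Gaussian Multi-Bubble Problem Beyond the Simplicial Range: Bipyramids and Kissing Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

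\begin{document}
\maketitle

\begin{abstract}
The Gaussian multi-bubble theorem of Milman and Neeman identifies the least-perimeter partitions of $\R^n$ into at most $n+1$ cells of prescribed Gaussian measure. We treat partitions with more cells, assuming that all cells but one (the bubbles) have small and comparable measures. For $n+2$ cells we solve the problem exactly, in every dimension $n\ge2$: the unique minimizers are the Voronoi cells of a regular bipyramid, with the two smallest bubbles at the apexes. For an arbitrary number $k$ of bubbles we find the leading interaction term of the isoperimetric profile and the limiting shape of the minimizers. If $k$ is at most the kissing number of $\R^n$, the bubbles form a kissing configuration with the largest weighted number of contacts. Otherwise they form an optimal spherical code.
\end{abstract}

\section{Introduction}

Let $\gamma$ be the standard Gaussian measure on $\R^n$, $n\ge2$, and let $\gamma^{n-1}$ be the Hausdorff measure $\cH^{n-1}$ multiplied by the density of $\gamma$. A set $U$ with reduced boundary $\partial^*U$ has Gaussian perimeter $\per(U)=\gamma^{n-1}(\partial^*U)$. Write $\varphi$ for the one-dimensional Gaussian density, and put
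\[
\Fb(r):=\int_r^\infty\varphi(s)\,ds,\qquad I:=\varphi\circ\Fb^{-1}.
\]
The Gaussian isoperimetric inequality of Sudakov--Tsirelson and Borell says that $\per(U)\ge I(\gamma(U))$, with equality for half-spaces.

A \emph{cluster with $k$ bubbles} is a partition $\Omega=(\Omega_0,\dots,\Omega_k)$ of $\R^n$, up to null-sets, into $k+1$ cells of finite Gaussian perimeter. The bubbles are $\Omega_1,\dots,\Omega_k$. The interfaces, their areas and the total perimeter are
\[
\Sigma_{ij}:=\partial^*\Omega_i\cap\partial^*\Omega_j,\qquad A_{ij}:=\gamma^{n-1}(\Sigma_{ij}),\qquad \per(\Omega):=\sum_{0\le i<j\le k}A_{ij}.
\]
Given volumes $v=(v_1,\dots,v_k)$, let $I_{n,k}(v)$ be the least perimeter of a cluster with $\gamma(\Omega_i)=v_i$ for $i\ge1$. A cluster which attains it is called \emph{minimizing}.

Milman and Neeman solved this problem for $k=2$ in \cite{MN18}, and then for all $k\le n$ in \cite{MN22}: the minimizers are the Voronoi cells of $k+1$ equidistant points. For $k>n$ there are no such points. When $k=n+1$, the nearest substitute is a \emph{regular bipyramid}: the $n+2$ vertices of two distinct regular $n$-simplices which share a facet. The two vertices outside that facet are the \emph{apexes}. The Voronoi cells of a regular bipyramid have flat interfaces meeting at $120^\circ$ angles. In the plane, these interfaces are a segment and four half-lines, two from each endpoint. We propose the following.

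\begin{conjecture*}[Gaussian Bipyramid Conjecture]
The minimizing clusters with $n+2$ cells in $\R^n$ are the Voronoi cells of regular bipyramids whose apexes correspond to two cells of smallest measure.
\end{conjecture*}

We prove this in every dimension when the bubbles are small and comparable. For general volumes we leave it open. Throughout, $M\ge1$ is fixed and
\begin{equation}\label{eq:regime}
\eps\le v_i\le M\eps\quad(1\le i\le k),\qquad R:=\Fb^{-1}(\eps),\qquad R_i:=\Fb^{-1}(v_i).
\end{equation}
As $\eps\to0$ we have $R\sim\sqrt{2\log(1/\eps)}$, $R_i=R+O(1/R)$ and $I(v_i)\sim Rv_i$.

\begin{theorem}[Bipyramid Theorem]\label{thm:main}
For all $n\ge2$ and $M\ge1$ there is $\eps_0>0$ with the following property. Let $k=n+1$, and let $v$ satisfy \eqref{eq:regime} with $\eps\le\eps_0$. Then a cluster with volumes $v$ is minimizing if and only if, up to null-sets, it consists of the Voronoi cells of a regular bipyramid whose apexes correspond to two bubbles of smallest volume. The minimizer is unique up to orthogonal maps and permutations of bubbles of equal volume.
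\end{theorem}

Our second result holds for every number of bubbles. Let $\theta_{n,k}$ be the largest possible minimal angle between $k$ unit vectors in $\R^n$; configurations which attain it are \emph{optimal spherical codes}. Unit vectors $\nu=(\nu_1,\dots,\nu_k)$ form a \emph{kissing configuration} if $\inr{\nu_i}{\nu_j}\le\frac12$ for all $i\neq j$. The pairs for which equality holds are its \emph{contacts}. The kissing number $\kappa_n$ is the largest size of such a configuration. For $2\le k\le\kappa_n$, put
\[
N_v(\nu):=\sum_{\text{contacts }\{i,j\}}(v_iv_j)^{2/3},\qquad N_v^*:=\max_\nu N_v(\nu),\qquad c_*:=\frac{9\sqrt3}{8(2\pi)^{1/3}} .
\]
Moving one vector until it first touches another shows that $N^*_v\ge\eps^{4/3}$.

\begin{theorem}[Kissing Theorem]\label{thm:kissing}
Fix $n,k\ge2$ and $M\ge1$, and let $\eps\to0$ in \eqref{eq:regime}.
\begin{enumerate}[(i)]
\item If $k\le\kappa_n$, then $I_{n,k}(v)=\sum_iI(v_i)-(c_*+o(1))R^{-5/3}N^*_v$.
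\item If $k>\kappa_n$, then $I_{n,k}(v)=\sum_iI(v_i)+\eps^{\sec^2(\theta_{n,k}/2)+o(1)}$.
\item There is $c>0$ such that every minimizing cluster satisfies, for some unit vectors $\omega_i$,
\[
\gamma(\Omega_i\triangle H_i)\le\eps^{1+c},\qquad H_i:=\{x:\inr{x}{\omega_i}>R_i\}.
\]
If $\omega\to\nu$ and $v/\eps\to\hat v$ along a sequence, then $\nu$ is a kissing configuration maximizing $N_{\hat v}$ in case (i), and an optimal spherical code in case (ii).
\end{enumerate}
\end{theorem}

Thus $k\ge2$ small bubbles can be enclosed more cheaply than $k$ separate half-spaces exactly when $k\le\kappa_n$. The largest kissing configurations in dimensions $8$ and $24$ are unique \cite{BS}. Hence $240$ small bubbles in $\R^8$ line up along the roots of $E_8$, and $196560$ small bubbles in $\R^{24}$ line up along the minimal vectors of the Leech lattice.

\subsection{Previously Known and Related Results}

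\begin{itemize}
\item For $k\le n$ the problem is settled by \cite{MN18,MN22}; see also Heilman \cite{He} and the survey \cite{Mi}. The analogous conjectures in unweighted $\R^n$ and on the sphere have recently been proved for up to $n+2$ cells by Wang \cite{W} and by Lu--Wang--Xia--Zhang \cite{LWXZ}, following \cite{HMRR,MN25}. In those spaces $n+2$ cells is still the simplicial range, because the model comes from a regular simplex in $\R^{n+1}$.
\item For $k>n$, taking products shows that the perimeter of a simplicial cluster in $\R^k$ is still a lower bound. Lu--Wang--Wang--Xia--Zhang \cite{LWWXZ} extend this bound to weighted manifolds of positive curvature, and show that it is strict when $k>n$. Schechtman \cite{Sch} found the order of magnitude of the least perimeter for cells of equal measure, in a range linear in $n$. Milman and Xu \cite{MX} proved that flat stationary regular partitions, which include the bipyramid clusters, are stable. As far as we know, no minimizer with more than $n+1$ cells had been identified in any dimension $n\ge2$.
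\item The result closest in spirit is that of Barchiesi and Julin \cite{BJ}: among symmetric sets of small measure, a pair of opposite half-spaces has the least perimeter.
\end{itemize}

\subsection{Outline of Proof}

To prove Theorem \ref{thm:kissing}, we apply the multi-bubble theorem of \cite{MN22} to randomly translated and slightly dilated copies of the cluster, and then average. Averaging suppresses the interaction of two bubbles unless their directions make an angle of at most about $60^\circ$. It also bounds the distance of each bubble from a half-space. This is a form of the semigroup method of Bakry--Ledoux \cite{BL}, which was used for stability estimates in \cite{MoN} and for clusters in \cite{LWWXZ}. We measure the distance from a half-space by the barycenter, following Eldan \cite{El} and Barchiesi--Brancolini--Julin \cite{BBJ}.

When $k=n+1$, the limiting configuration is a bipyramid with apexes $a,b$. In the model cluster, the cells $a$ and $b$ lie on opposite sides of a slab of width comparable to $R$. For a minimizer, let $V$ be the volume of the parts of $\Omega_a$ and $\Omega_b$ which enter or cross this slab. Let $\cA$ be the area of the parts of their boundaries which enter or cross its middle third. We prove three estimates.
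\begin{enumerate}
\item $\cA$ is much smaller than $V$. This is a Gaussian version of the infiltration argument for clusters \cite[Lemma 30.2]{Maggi}.
\item The integral of the squared curvature of the whole cluster is at most $C\cA$, and so is the squared deviation of its normals from those of a polyhedral partition. Here we use the inward fields and the trace identity of \cite{MN22}. The translations give only $n$ of the $n+1$ further fields that this argument needs. The last one is a translation along the axis of the bipyramid, cut off inside the slab.
\item By following straight segments through the cluster, we deduce that $V$ is not much larger than $\cA$.
\end{enumerate}
Together these force $V=\cA=0$, so the minimizer is exactly flat.

Section \ref{sec:model} describes the model clusters, and Section \ref{sec:prelim} collects the facts about minimizers that we quote. Theorem \ref{thm:kissing} is proved in Section \ref{sec:kissing}. The three estimates occupy Sections \ref{sec:min}, \ref{sec:second} and \ref{sec:proof}. The letters $c,C$ denote positive constants depending only on $n,k,M$. Asymptotic notation refers to $\eps\to0$ unless stated otherwise.

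\section{Model Voronoi Configurations}\label{sec:model}

Let $p_0=0,p_1,\dots,p_k$ be distinct points of a Euclidean space. For $\lambda\in\R^k$, put $\lambda_0=0$ and
\[
\ell_i(x):=\inr{p_i}{x}-\lambda_i,\qquad \Omega_i(p,\lambda):=\{x:\ell_i(x)>\ell_j(x)\text{ for all }j\ne i\}.
\]
For positive $v_i$ with $\sum_iv_i<1$, define
\begin{equation}\label{eq:Psi}
\Psi_p(v):=\min_{\lambda}\Big(\int\max_{0\le i\le k}\ell_i\,d\gamma+\sum_{i\ge1}\lambda_iv_i\Big).
\end{equation}

\begin{lemma}\label{lem:model}
There is exactly one $\lambda$ for which $\Omega(p,\lambda)$ has volumes $v$, and it attains the minimum in \eqref{eq:Psi}. For this $\lambda$,
\[
\partial_i\Psi_p(v)=\lambda_i,\qquad \Psi_p(v)=\sum_{i<j}|p_i-p_j|A_{ij}.
\]
If $|p_i|=1$, then $\Fb(\lambda_i)\le\sum_jv_j$.
\end{lemma}

\begin{proof}
The function being minimized is convex and coercive, with partial derivatives $v_i-\gamma(\Omega_i(p,\lambda))$. So its minimizers are the $\lambda$ with the right volumes. If $\lambda'\ne\lambda$, then the union of the cells whose labels $i\ge0$ maximize $\lambda'_i-\lambda_i$ shrinks strictly as we pass from $\lambda$ to $\lambda'$. This gives uniqueness, and hence the formula for $\partial_i\Psi_p$. Next, $\Psi_p(v)=\sum_i\int_{\Omega_i}\inr{p_i}{x}\,d\gamma$, and the divergence theorem turns this into $\sum_{i<j}|p_i-p_j|A_{ij}$. Finally, $\{\ell_i>0\}$ is disjoint from $\Omega_0$.
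\end{proof}

When $p$ is a regular simplex with unit edges, we write $I_m:=\Psi_p$. The multi-bubble theorem \cite[Theorem 1.1]{MN22}, applied to $\Omega\times\R^k$, gives
\begin{equation}\label{eq:MN}
\per(\Omega)\ge I_m(\gamma(\Omega_1),\dots,\gamma(\Omega_k))
\end{equation}
for every cluster with cells of positive measure, whatever $n$ and $k$ are.

\subsection{Interaction of two bubbles}

Let $Z,Z'$ be standard Gaussian variables with correlation $\rho$, and set
\[
W_\rho(r,r'):=\E\min(Z-r,Z'-r')_+,\qquad U_\rho(r,r'):=\mathbb P(Z'-r'>Z-r>0).
\]
By Slepian's inequality, $W_\rho$ is non-decreasing in $\rho$. The joint density is
\[
\varphi_\rho(r,r')=\frac{1}{2\pi\sqrt{1-\rho^2}}\exp\Big(-\frac{r^2+r'^2}{2(1+\rho)}-\frac{\rho(r-r')^2}{2(1-\rho^2)}\Big).
\]
Let $r\to\infty$ and $r'/r\to1$, with $\rho$ in a compact subset of $(-1,1)$. The ratio $\varphi_\rho(r+s/r,r'+s'/r)/\varphi_\rho(r,r')$ is asymptotic to $e^{-(s+s')/(1+\rho)}$, and is at most $e^{-(s+s')/3}$ for $s,s'\ge0$. By dominated convergence,
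\begin{equation}\label{eq:laplace}
W_\rho(r,r')\sim\frac{(1+\rho)^3}{2r^3}\varphi_\rho(r,r'),\qquad U_\rho(r,r')\sim\frac{(1+\rho)^2}{2r^2}\varphi_\rho(r,r').
\end{equation}
Since $e^{-R_i^2/2}\sim\sqrt{2\pi}Rv_i$, it follows that
\begin{equation}\label{eq:Gamma}
W_{1/2}(R_i,R_j)\sim\Gamma_{ij}:=c_*R^{-5/3}(v_iv_j)^{2/3},\qquad W_\rho(R_i,R_j)=\eps^{2/(1+\rho)+o(1)}.
\end{equation}

We also use a cruder bound. The average of two vectors of a kissing configuration has squared length at most $\frac34$, and the average of three has squared length at most $\frac23$. Suppose that all $\lambda_i\ge(1-o(1))R$, and bound a minimum by an average. Then two of the half-spaces $\{\ell_i>0\}$ meet in measure at most $\eps^{4/3-o(1)}$, and three meet in measure at most $\eps^{3/2-o(1)}$. The latter bound also holds for $\int\min(\ell_i,\ell_j,\ell_l)_+\,d\gamma$.

Finally, the Bonferroni inequalities applied to level sets give, with all indices at least $1$,
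\begin{equation}\label{eq:bonf}
0\le\max(0,\ell_1,\dots,\ell_k)-\sum_i(\ell_i)_++\sum_{i<j}\min(\ell_i,\ell_j)_+\le\sum_{i<j<l}\min(\ell_i,\ell_j,\ell_l)_+ .
\end{equation}
If $|p_i|=1$, then $\int(\ell_i)_+\,d\gamma+\lambda_iv_i\ge I(v_i)$, with equality for $\lambda_i=R_i$.

\begin{lemma}\label{lem:L}
Let $L(u):=\sum_iI(u_i)-I_m(u)$.
\begin{enumerate}[(i)]
\item For all $u$, we have $L(u)\le C\sum_iu_i^{4/3}$.
\item If $u_i=(1+O(\eps^c))\Fb(r_i)$ with $r_i\sim R$, then $L(u)\le(1+o(1))\sum_{i<j}W_{1/2}(r_i,r_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ be the parameter of the simplicial cluster with volumes $u$. By \eqref{eq:Psi} and the lower bound in \eqref{eq:bonf},
\[
L(u)\le\sum_{i<j}W_{1/2}(\lambda_i,\lambda_j).
\]
Moreover $\lambda_i\ge r:=\Fb^{-1}(\sum_ju_j)$. Part (i) is trivial if $\sum_ju_j\ge\frac14$. Otherwise,
\[
W_{1/2}(r,r)\le\E\big(\tfrac{\sqrt3}{2}Z-r\big)_+\le Cr^{-2}e^{-2r^2/3}\le C\Fb(r)^{4/3}.
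\]
In (ii), the bound on overlaps gives $0\le\Fb(\lambda_i)-u_i\le\eps^{4/3-o(1)}$. So $\lambda_i=r_i+o(1/R)$, and \eqref{eq:laplace} applies.
\end{proof}

\begin{lemma}\label{lem:upper}
The upper bounds in Theorem \ref{thm:kissing} (i) and (ii) hold.
\end{lemma}

\begin{proof}
Let $p_i=\nu_i$ be distinct unit vectors, and consider the cluster $\Omega(p,\lambda)$ with volumes $v$. If $\nu$ is a kissing configuration, then $|p_i-p_j|\ge1$ for all $i\ne j$, so the perimeter is at most $\Psi_p(v)$. Testing \eqref{eq:Psi} with the parameters $R_i$ and using \eqref{eq:bonf} gives
\[
\Psi_p(v)\le\sum_iI(v_i)-\sum_{\text{contacts}}W_{1/2}(R_i,R_j)+\eps^{3/2-o(1)}.
\]
With \eqref{eq:Gamma}, this proves the bound in (i).

If $\nu$ is an optimal code, the perimeter is at most $\Psi_p(v)+\sum_{1\le i<j}A_{ij}$, and $\Psi_p(v)\le\sum_iI(v_i)$. Since $\lambda_i\ge(1-o(1))R$, each $\Sigma_{ij}$ with $i,j\ge1$ is a convex subset of a hyperplane, at distance at least $(1-o(1))R\sec(\theta_{n,k}/2)$ from the origin. Hence $A_{ij}\le\eps^{\sec^2(\theta_{n,k}/2)-o(1)}$.
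\end{proof}

\subsection{Bipyramids}\label{sec:bip}

Let $k=n+1$ and $\nu_0:=0$. There are no $n+2$ equidistant points in $\R^n$, so every kissing configuration has a pair which is not a contact. Suppose that $\{a,b\}$ is the only such pair, and let $J:=\{0,\dots,k\}\setminus\{a,b\}$. The $n$ points $\nu_j$, $j\in J$, form a regular simplex with unit edges in a hyperplane $e^\perp$, where $|e|=1$. Let $\bar\nu$ be its center. Exactly two points are at distance $1$ from all its vertices, so
\[
\nu_a=\bar\nu+he,\qquad \nu_b=\bar\nu-he,\qquad h:=\sqrt{\tfrac{n+1}{2n}} .
\]
Conversely, since $2h>1$, these formulas define a kissing configuration with only one missing contact.

The vectors $\nu_a-\nu_j$, $j\in J$, form a basis of $\R^n$, and their average is $he$. Hence there is $\sigma=\sigma(n)>0$ such that
\begin{equation}\label{eq:cone}
\inr{\nu_a-\nu_j}{x}\ge0\ \text{ for all }j\in J\quad\Longrightarrow\quad\inr{x}{e}\ge4\sigma|x| .
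\end{equation}
Taking $x=\nu_a$ shows that $4\sigma\le h$.

\begin{lemma}\label{lem:bip}
Let $s(\lambda):=n(\lambda_a+\lambda_b)-2\sum_{j\in J}\lambda_j$. Up to orthogonal maps, the clusters $\Omega(\nu,\lambda)$ with $s(\lambda)>0$ are exactly the Voronoi clusters of regular bipyramids with apex labels $a,b$. In such a cluster $A_{ab}=0$, all other $A_{ij}$ are positive, and the perimeter is $\Psi_\nu(v)$. If the volumes of $\Omega(\nu,\lambda)$ satisfy \eqref{eq:regime}, then $\lambda_i=R_i+o(1/R)$ and $s(\lambda)\sim2R$.
\end{lemma}

\begin{proof}
The only affine dependence among the points is $n(\nu_a+\nu_b)=2\sum_J\nu_j$. Also
\[
n\big(|\nu_a-\bar\nu|^2+|\nu_b-\bar\nu|^2\big)-2\sum_J|\nu_j-\bar\nu|^2=2 .
\]
So every $\lambda$ has the form $\lambda_i=\inr{\nu_i}{x_0}+\frac s2|\nu_i-\bar\nu|^2+\text{const}$, with $s=s(\lambda)$. For $s>0$ this says that the cells are the Voronoi cells of the points $x_0+s(\nu_i-\bar\nu)$.

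Now $n(\ell_a+\ell_b)-2\sum_J\ell_j=-s<0$, so $\ell_a$ and $\ell_b$ are never both maximal. At the point where all $\ell_i$ with $i\ne b$ agree, $\ell_b$ is strictly smaller. Near that point the cluster is simplicial, so all pairs not containing $b$ have an interface. The same holds with $a$ in place of $b$. The last assertion follows from $0\le\Fb(\lambda_i)-v_i\le\eps^{4/3-o(1)}$.
\end{proof}

\begin{lemma}\label{lem:order}
Let $d\in J\setminus\{0\}$, and let $v'$ be obtained from $v$ by exchanging $v_b$ and $v_d$. If $v_b>v_d$ and $v_b/v_d\to1$ as $\eps\to0$, then eventually $\Psi_\nu(v')<\Psi_\nu(v)$.
\end{lemma}

\begin{proof}
Put $D(v):=\Psi_\nu(v)-\sum_iI(v_i)$, so that $\partial_iD=\lambda_i-R_i$. We have
\[
\Fb(\lambda_i)-\Fb(R_i)=\sum_{j\ne0,i}U_{\inr{\nu_i}{\nu_j}}(\lambda_i,\lambda_j)+O(\eps^{3/2-o(1)}).
\]
By \eqref{eq:laplace}, $\partial_iD\sim-\frac{2}{3v_i}\sum_j\Gamma_{ij}$, where the sum is over the contacts of $i$. On the segment from $v$ to $v'$, the sums for $i=b$ and $i=d$ agree asymptotically, except that the second has the extra term $\Gamma_{da}$. So $\partial_bD>\partial_dD$ on this segment, and $D(v')<D(v)$.
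\end{proof}

\section{Definitions and Technical Preliminaries}\label{sec:prelim}

The next theorem rests on the work of Almgren, Taylor, White, Colombo--Edelen--Spolaor and Kinderlehrer--Nirenberg--Spruck. We quote it from \cite[Sections 4--5]{MN22}, where the number of cells is arbitrary. The unit normal $\n_{ij}$ points from $\Omega_i$ to $\Omega_j$. We write $\II$ for the second fundamental form of an interface, and $H_{ij}$ for its trace.

\begin{theorem}\label{thm:reg}
Minimizing clusters exist. After a change on null-sets, the cells of a minimizing cluster are open, and $\Sigma:=\bigcup_i\partial\Omega_i$ has the following properties.
\begin{enumerate}[(i)]
\item The set $\Sigma^1:=\bigcup_{i<j}\Sigma_{ij}$ is smooth and relatively open in $\Sigma$, and $\cH^{n-1}(\Sigma\setminus\Sigma^1)=0$. Locally uniformly, $\Sigma$ has area $O(r^{n-1})$ in balls of radius $r$.
\item We have $\Sigma\setminus\Sigma^1=\Sigma^2\cup\Sigma^3\cup\Sigma^4$. Along $\Sigma^2$, the three interfaces between three distinct cells meet smoothly at $120^\circ$ angles. Near a point of $\Sigma^3$, the cluster is $C^{1}$-diffeomorphic to a simplicial cluster with four cells. The set $\Sigma^4$ is closed and $\cH^{n-3}(\Sigma^4)=0$.
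\item There are numbers $\lambda_0=0,\lambda_1,\dots,\lambda_k$ such that
\begin{equation}\label{eq:EL}
H_{ij}-\inr{x}{\n_{ij}}=\lambda_i-\lambda_j\quad\text{on }\Sigma_{ij}.
\end{equation}
The first variation of perimeter along a smooth compactly supported vector-field $X$ is $\delta_X\per=\sum_i\lambda_i\,\delta_X\gamma(\Omega_i)$.
\end{enumerate}
\end{theorem}

Fix a minimizing cluster. Integrals with no stated domain, and the norm $\|\cdot\|$, now refer to $(\Sigma^1,\gamma^{n-1})$; in these integrals $\nabla$ is the tangential gradient.

A \emph{scalar field} $f$ is a family of functions $f_{ij}=-f_{ji}$ on $\Sigma_{ij}$, smooth up to $\Sigma^2$, which satisfy $f_{ij}+f_{jl}+f_{li}=0$ there. We use two kinds of examples:
\[
[z]_{ij}:=z_j-z_i\quad(z\in\R^{k+1}),\qquad(\psi_w)_{ij}:=\inr{w}{\n_{ij}}\quad(w\in\R^n).
\]
Put $\delta V_i(f):=\sum_{j\ne i}\int_{\Sigma_{ij}}f_{ij}$ for $1\le i\le k$. We call a field or a function \emph{compact} if its support is a compact set disjoint from $\Sigma^3\cup\Sigma^4$. If at least one of $f,g$ is compact, define
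\[
K(f,g):=\int\big(\inr{\nabla f}{\nabla g}-|\II|^2fg\big)-\sum_{i<j}\int_{\overline{\Sigma_{ij}}\cap\Sigma^2}\overline{\II}_{ij}f_{ij}g_{ij}\,d\gamma^{n-2}.
\]
Here $\gamma^{n-2}$ is the weighted $\cH^{n-2}$. At a junction of the cells $i,j,l$, we set $\overline{\II}_{ij}:=(\II^{il}_{\partial\partial}+\II^{jl}_{\partial\partial})/\sqrt3$, where $\partial$ denotes the outer conormal of the interface in question. Since $\II^{ij}=-\II^{ji}$,
\begin{equation}\label{eq:cancel}
\overline{\II}_{ij}+\overline{\II}_{jl}+\overline{\II}_{li}=0 .
\end{equation}

We quote two facts from \cite{MN22}; see \cite{MN25} for the formulation in terms of scalar fields. For every compact field $f$,
\begin{align}
\delta V(f)=0\quad&\Longrightarrow\quad K(f,f)\ge\|f\|^2,\label{eq:stable}\\
K(\psi_w,f)&=0\quad\text{for all }w\in\R^n.\label{eq:transl}
\end{align}
The first is the stability of a minimizer, whose index form is $K(f,f)-\|f\|^2$. It applies because a compact field is the normal component of a smooth vector-field. To see this near $\Sigma^2$, straighten the three interfaces and match the values on $\Sigma^2$. What remains on each interface comes from a multiple of a linear field tangent to the other two. The second fact follows by integration by parts: we have $\Delta\psi_w-\inr{x}{\nabla\psi_w}+|\II|^2\psi_w=0$, and $\nabla_\partial\psi_w-\overline{\II}\psi_w$ takes the same value on the three cyclically oriented interfaces at a junction.

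\begin{lemma}\label{lem:K}
Let $\chi$ be a compact smooth function, and let $z^0,\dots,z^k$ be the standard basis of $\R^{k+1}$. For every field $g$,
\begin{align}
\sum_{l=0}^kK(\chi[z^l],\chi[z^l])&=2\int\big(|\nabla\chi|^2-\chi^2|\II|^2\big),\label{eq:trace}\\
K(\chi\psi_w,g)&=\int\inr{\nabla\chi}{\psi_w\nabla g-g\nabla\psi_w}.\label{eq:comm}
\end{align}
Moreover, there are compact smooth functions $0\le\chi_m\le1$ with $\|1-\chi_m\|\to0$ and $\|\nabla\chi_m\|\to0$.
\end{lemma}

\begin{proof}
We have $\sum_l[z^l]_{ij}^2=2$, so \eqref{eq:trace} follows from \eqref{eq:cancel}. The right side of \eqref{eq:comm} equals $K(\chi\psi_w,g)-K(\psi_w,\chi g)$, and the last term vanishes by \eqref{eq:transl}.

The function $\chi_m$ is a product of three cutoffs. The first truncates at infinity; its cost is small because the total area is finite. The second removes finitely many balls which cover the remaining part of $\Sigma^4$ and have $\sum r^{n-3}$ small; its cost is small by the area bound. What is left of $\Sigma^3$ is compact, and in finitely many charts it has codimension two in each interface. The third is a logarithmic cutoff around this set.
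\end{proof}

\section{Proof of the Kissing Theorem}\label{sec:kissing}

For a set with $0<\gamma(U)<1$, let $\beta(U):=I(\gamma(U))-|\int_Ux\,d\gamma|$. Then
\begin{equation}\label{eq:beta}
\beta(U)=\min_\ell\int_{U\triangle\{\ell>0\}}|\ell|\,d\gamma ,
\end{equation}
where $\ell(x)=\inr{\omega}{x}-r$ with $|\omega|=1$. Indeed, the integral equals $\int\ell_+\,d\gamma-\int_U\ell\,d\gamma$. This is least when $\Fb(r)=\gamma(U)$ and $\omega$ points toward the barycenter of $U$.

Let $0<\tau<1$ and $t:=1-\tau$. For $y\in\R^n$ put $U^y:=(U-\sqrt\tau y)/\sqrt t$. Thus $\gamma(U^y)=\gamma_y(U)$, where $\gamma_y$ is the Gaussian measure with mean $\sqrt\tau y$ and covariance $t\,\mathrm{Id}$. Let $Y$ have law $\gamma$. For a cluster with volumes $v$, write
\[
u_i(y):=\gamma(\Omega_i^y),\qquad\cE:=\per(\Omega)-\sum_iI(v_i).
\]
Nelson's hypercontractivity theorem gives, for $q\ge1$,
\begin{equation}\label{eq:hyper}
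\E\,u_i(Y)^q\le v_i^{q/(1+\tau(q-1))}\le C_q\,\eps^qe^{C_q\tau R^2}.
\end{equation}

\begin{proposition}\label{prop:zoom}
Every cluster with cells of positive measure satisfies
\[
\sqrt t\,\cE\ge\frac\tau2\sum_i\E\,\beta(\Omega_i^Y)-\E\,L(u(Y)).
\]
\end{proposition}

\begin{proof}
The average of the densities of $\gamma_Y$ is the density of $\gamma$. After scaling, this gives $\E\per(\Omega^Y)=\sqrt t\,\per(\Omega)$. So by \eqref{eq:MN},
\begin{equation}\label{eq:avg}
\sqrt t\,\per(\Omega)\ge\sum_i\E\,I(u_i(Y))-\E\,L(u(Y)).
\end{equation}
Fix $i$, and abbreviate $I=I(u_i(y))$ and $\beta=\beta(\Omega_i^y)\in[0,I]$. Since $\nabla u_i=\sqrt{\tau/t}\int_{\Omega_i^y}x\,d\gamma$,
\[
t\,(I^2+|\nabla u_i|^2)=tI^2+\tau(I-\beta)^2\le I^2-\tau I\beta\le(I-\tau\beta/2)^2 .
\]
Bobkov's inequality \cite{Bob} states that $I(\int u\,d\gamma)\le\int\sqrt{I(u)^2+|\nabla u|^2}\,d\gamma$ for smooth $u:\R^n\to[0,1]$. Applied to $u_i$, it gives
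\[
\sqrt t\,I(v_i)\le\E\,I(u_i(Y))-\frac\tau2\,\E\,\beta(\Omega_i^Y).
\]
Insert this in \eqref{eq:avg}.
\end{proof}

From now on, $\omega_i$ is the minimizing direction in \eqref{eq:beta} for $\Omega_i$, and $H_i=\{\inr{x}{\omega_i}>R_i\}$. We put $\rho_{ij}:=\inr{\omega_i}{\omega_j}$.

\begin{proposition}\label{prop:half}
Under \eqref{eq:regime} with $\eps$ small, every cluster satisfies, for $1\le i<j\le k$,
\[
W_{\rho_{ij}}(R_i,R_j)\le\beta(\Omega_i)+\beta(\Omega_j)\le CR^2(\cE_++\eps^{4/3}).
\]
\end{proposition}

\begin{proof}
Each point of $H_i\cap H_j$ is missing from $\Omega_i$ or from $\Omega_j$. With \eqref{eq:beta}, this gives the first inequality.

For the second, take $\tau=R^{-2}$. Lemma \ref{lem:L} (i) and \eqref{eq:hyper} give $\E L(u(Y))\le C\eps^{4/3}$. By Proposition \ref{prop:zoom}, there is $y$ with $|y|\le C$ and
\[
\sum_i\beta(\Omega_i^y)\le CR^2(\cE_++\eps^{4/3}).
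\]
On the ball $B_{2R}$ centered at the origin, the ratio of the densities of $\gamma_y$ and $\gamma$ lies between two positive constants. Outside this ball, $1+|x|$ has integral at most $\eps^3$ for both measures. In particular $c\eps\le u_i(y)\le C\eps$.

Transfer the optimal affine function for $\Omega_i^y$ back to the original coordinates, and normalize its slope. We obtain $\ell=\inr{\omega}{x}-r$ with $|r|\le2R$ and
\[
\int_{\Omega_i\triangle\{\ell>0\}}|\ell|\,d\gamma_y=\sqrt t\,\beta(\Omega_i^y).
\]
Using $\ell$ in \eqref{eq:beta} gives $\beta(\Omega_i)\le C\beta(\Omega_i^y)+CR\eps^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kissing}]
It suffices to consider a sequence of minimizers with $\eps\to0$, $\omega\to\nu$ and $v/\eps\to\hat v$. By Lemma \ref{lem:upper} and Proposition \ref{prop:half}, $\beta(\Omega_i)\le\eps^{1+3c}$ for some $c>0$. Separating the points within distance $\eps^{3c/2}$ of $\partial H_i$ from the rest, we get
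\begin{equation}\label{eq:close}
\gamma(\Omega_i\triangle H_i)\le\eps^{-3c/2}\beta(\Omega_i)+CR\,\eps^{1+3c/2}\le\eps^{1+c}.
\end{equation}

Suppose that $k>\kappa_n$, and let $\theta\le\theta_{n,k}<\pi/3$ be the minimal angle of $\nu$. Proposition \ref{prop:half}, \eqref{eq:Gamma} and the monotonicity of $W_\rho$ give $\cE\ge\eps^{\sec^2(\theta/2)+o(1)}$, because $\sec^2(\theta/2)<\frac43$. Comparison with Lemma \ref{lem:upper} shows that $\theta=\theta_{n,k}$, and proves (ii).

Suppose now that $k\le\kappa_n$. Then $\cE\le0$, so $W_{\rho_{ij}}(R_i,R_j)\le R^C\,W_{1/2}(R_i,R_j)$. By \eqref{eq:laplace} and monotonicity in $\rho$,
\begin{equation}\label{eq:angle}
\rho_{ij}\le\tfrac12+CR^{-2}\log R .
\end{equation}
In particular, $\nu$ is a kissing configuration. We apply Proposition \ref{prop:zoom} again, this time with $\tau=1/R$. The region $|Y|>R^{3/5}$ contributes to $\E L(u(Y))$ at most
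\[
C\sum_i\big(\E\,u_i(Y)^{8/3}\big)^{1/2}\,\mathbb P(|Y|>R^{3/5})^{1/2}\le C\eps^{4/3}\exp(CR-R^{6/5}/5)=o(\Gamma_{12}).
\]
For $|y|\le R^{3/5}$, the density of $\gamma_y$ is at most $\eps^{-o(1)}$ times that of $\gamma$ on $B_{2R}$, and $\gamma_y(\R^n\setminus B_{2R})\le\eps^3$. Hence \eqref{eq:close} gives, uniformly in such $y$,
\[
u_i(y)=(1+O(\eps^{c/2}))\,\Fb(r_i(y)),\qquad r_i(y):=\frac{R_i-\sqrt\tau\inr{\omega_i}{y}}{\sqrt t}\sim R .
\]
So Lemma \ref{lem:L} (ii) applies. Directly from the definition of $W_\rho$,
\[
\E\,W_{1/2}(r_i(Y),r_j(Y))=t^{-1/2}\,W_{\rho'}(R_i,R_j),\qquad\rho':=\tfrac12+\tau(\rho_{ij}-\tfrac12).
\]
By \eqref{eq:laplace}, the right side is asymptotic to
\[
\Gamma_{ij}\exp\big((\tfrac49+o(1))R(\rho_{ij}-\tfrac12)\big).
\]
This is at most $(1+o(1))\Gamma_{ij}$ by \eqref{eq:angle}. It is $o(\Gamma_{ij})$ unless $\{i,j\}$ is a contact of $\nu$. Therefore
\[
\cE\ge-c_*R^{-5/3}\big(N_v(\nu)+o(\eps^{4/3})\big).
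\]
Comparison with Lemma \ref{lem:upper} proves (i), and shows that $\nu$ maximizes $N_{\hat v}$.
\end{proof}

\section{Isoperimetric Minimizing Clusters}\label{sec:min}

In Sections \ref{sec:min}--\ref{sec:proof} we have $k=n+1$, and $\Omega$ runs through a sequence of minimizing clusters with $\eps\to0$, $\omega\to\nu$ and $v/\eps\to\hat v$. By Theorem \ref{thm:kissing} and Subsection \ref{sec:bip}, the only missing contact of $\nu$ is a pair $\{a,b\}$ which minimizes $\hat v_a\hat v_b$. We use the notation $J,e,h,\sigma$ of that subsection. We write $P_i:=\per(\Omega_i)$ and $x_e:=\inr{x}{e}$.

\begin{lemma}\label{lem:fix}
For $1\le i<j\le k$ we have $A_{ij}=o(R\eps)$. For $1\le i\le k$, with $\n$ the outer normal of $\Omega_i$,
\begin{equation}\label{eq:bulk}
P_i\sim Rv_i,\qquad\int_{\partial\Omega_i}|\n+\nu_i|^2=o(P_i),\qquad\lambda_i\sim R .
\end{equation}
Moreover, fix $c>0$. If a cluster $\Omega'$ satisfies $\per(\Omega')\le\per(\Omega)$ and $\mu:=\sum_i\gamma(\Omega_i\triangle\Omega_i')\le\eps^{1+c}$, then
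\begin{equation}\label{eq:fix}
\per(\Omega)\le\per(\Omega')+R\sum_{i\ge1}\big(v_i-\gamma(\Omega'_i)\big)+o(R)\,\mu ,
\end{equation}
uniformly in $\Omega'$.
\end{lemma}

\begin{proof}
We have
\[
\sum_{1\le i<j}A_{ij}=\per(\Omega)-P_0\le\sum_iI(v_i)-I\Big(\sum_iv_i\Big)=o(R\eps).
\]
So $\sum_{i\ge1}P_i\sim R\sum_iv_i$. Since $P_i\ge I(v_i)$, it follows that $P_i\sim Rv_i$. By the divergence theorem,
\[
\tfrac12\int_{\partial\Omega_i}|\n+\omega_i|^2=P_i-I(v_i)+\beta(\Omega_i)=o(P_i).
\]

Next, consider any sequence of clusters $\Omega''$ such that
\begin{equation}\label{eq:class}
\gamma(\Omega''_i\triangle H_i)=o(\eps),\qquad\per(\Omega'')\le(1+o(1))R\sum_iv_i .
\end{equation}
Fix $0<\delta\le\frac13$, so that the balls $B(R\omega_i,\delta R)$ are disjoint. Let $0\le\eta_i\le1$ be a smooth function supported in the $i$-th ball, equal to $1$ on the concentric ball of half the radius, with $|\nabla\eta_i|\le C/(\delta R)$. Put $X_i:=\eta_i\omega_i$. All but a fraction $o(1)$ of the measure of $H_i$ lies within distance $\sqrt R$ of $R\omega_i$. Hence
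\begin{equation}\label{eq:dV}
\delta_{X_i}\gamma(\Omega''_j)=\int_{\Omega''_j}\big(\dv X_i-\inr{x}{X_i}\big)\,d\gamma=-(1_{i=j}+o(1))Rv_i .
\end{equation}
By the divergence theorem, the $i$-th ball contains area at least $(1-o(1))Rv_i$ of the interfaces of $\Omega''$. In view of \eqref{eq:class}, it contains area $(1+o(1))Rv_i$, and the area outside all the balls is $o(R\eps)$. This holds for every fixed $\delta$. Taking $\delta=\frac13$ in the definition of $X_i$ from now on, we conclude that
\begin{equation}\label{eq:dP}
\delta_{X_i}\per(\Omega'')=\int_{\Sigma''}\big(\dv_{\Sigma''}X_i-\inr{x}{X_i}\big)\,d\gamma^{n-1}=-(1+o(1))R^2v_i .
\end{equation}
For $\Omega''=\Omega$, Theorem \ref{thm:reg} (iii) now gives $\lambda_i\sim R$.

The flows of the $X_i$ commute. Let $F_s$ be their composition at times $s\in\R^k$. For $|s|\le R^{-2}$, the map $F_s$ changes Gaussian volumes and areas by factors $1+o(1)$, and $F_s(\Omega')$ satisfies \eqref{eq:class}. By \eqref{eq:dV}, the volumes of $F_s(\Omega')$ have differential $-\mathrm{diag}(Rv_i)(\mathrm{Id}+o(1))$ throughout this range. Since $\mu=o(\eps/R)$, the inverse function theorem gives $s$ for which $F_s(\Omega')$ has volumes $v$. It satisfies $Rv_is_i=\gamma(\Omega'_i)-v_i+o(\mu)$. Now \eqref{eq:fix} follows from \eqref{eq:dP} and $\per(\Omega)\le\per(F_s(\Omega'))$.
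\end{proof}

We can now define the two quantities from the outline:
\begin{align*}
V&:=\gamma(\Omega_a\cap\{x_e<3\sigma R\})+\gamma(\Omega_b\cap\{x_e>-3\sigma R\}),\\
\cA&:=\gamma^{n-1}(\partial\Omega_a\cap\{x_e<\sigma R\})+\gamma^{n-1}(\partial\Omega_b\cap\{x_e>-\sigma R\}).
\end{align*}
Since $\inr{\omega_a}{e}\to h>3\sigma$, the convex set $H_a\cap\{x_e<3\sigma R\}$ is at distance at least $(1+c)R$ from the origin. The same holds for $b$. So \eqref{eq:close} gives
\begin{equation}\label{eq:Vsmall}
V\le\eps^{1+c}.
\end{equation}
If $V=0$, then $\cA=0$, because the cells are open. If $V>0$, we define $\Lambda\ge R$ by $V=\Fb(\Lambda)$.

\begin{proposition}\label{prop:decay}
If $\eps$ is small and $V>0$, then $\cA\le Ce^{-cR\Lambda}V$.
\end{proposition}

\begin{proof}
We treat the cell $a$; the cell $b$ is symmetric. For $s\le3\sigma R$, put
\[
D_s:=\Omega_a\cap\{x_e<s\},\qquad f(s):=\gamma(D_s),\qquad\Pi(s):=\gamma^{n-1}(\partial\Omega_a\cap\{x_e<s\}).
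\]
For almost every $s$, the slice $\Omega_a\cap\{x_e=s\}$ has area $f'(s)$. Transfer $D_s$ to a cell $j\ne a$. This removes $\Sigma_{aj}\cap\{x_e<s\}$ and adds the slice. If the perimeter decreases, we apply \eqref{eq:fix}. In either case,
\[
\gamma^{n-1}(\Sigma_{aj}\cap\{x_e<s\})\le f'(s)+(1_{j=0}+o(1))Rf(s).
\]
Summing over $j$ gives
\[
\Pi\le kf'+(1+o(1))Rf .
\]
On the other hand, the isoperimetric inequality for $D_s$ and \eqref{eq:Vsmall} give
\[
\Pi+f'\ge I(f)\ge f\,\Fb^{-1}(f)\ge(1+c)Rf .
\]
Combining the two, we obtain $I(f)\le Cf'$ and $\Pi\le Cf'$ almost everywhere.

The first of these says that $(\Fb^{-1}\circ f)'\le-1/C$ wherever $f>0$. Hence
\[
f(2\sigma R)\le\Fb(\Lambda+cR)\le e^{-cR\Lambda}\Fb(\Lambda).
\]
Integrating the second over $[\sigma R,\sigma R+1]$ gives $\Pi(\sigma R)\le Cf(2\sigma R)$.
\end{proof}

In particular $\cA=o(R\eps)$, whether or not $V$ vanishes.

\section{Second Variations}\label{sec:second}

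\begin{proposition}\label{prop:flat}
For small $\eps$ there are points $p_0=0,p_1,\dots,p_k\in\R^n$, with $p_i\to\nu_i$, such that
\[
\int|\II|^2+\sum_{i<j}\int_{\Sigma_{ij}}|\n_{ij}-(p_j-p_i)|^2\le C\cA .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the test fields.} By Lemma \ref{lem:fix},
\[
\frac{\delta V_i([z])}{P_i}=z_0-z_i+o(|z|),\qquad\frac{\delta V_i(\psi_w)}{P_i}=-\inr{\nu_i}{w}+o(|w|).
\]
So for each $w\in\R^n$ there is a unique $z(w)$ with $z_0(w)=0$ and $\delta V([z(w)])=\delta V(\psi_w)$. It is linear in $w$. We define $p_i$ by $z_i(w)=\inr{p_i}{w}$, and then $p_i\to\nu_i$.

Let $\hat e$ be the unit vector near $e$ which is orthogonal to all $p_j$, $j\in J$. Then $\hat e\to e$. Let $0\le\phi\le1$ be a smooth function of $x_e$ with $|\nabla\phi|\le C/R$, which equals $0$ for $x_e\le-\sigma R/2$ and $1$ for $x_e\ge\sigma R/2$. Put
\[
\psi:=\psi_{\hat e},\qquad\zeta:=\phi\psi,\qquad T:=\Sigma^1\cap\{|x_e|<\sigma R\}.
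\]
Apart from an area of at most $\cA=o(R\eps)$, we have $\phi=1$ on $\partial\Omega_a$ and $\phi=0$ on $\partial\Omega_b$. Also $\inr{\nu_j}{e}=0$ for $j\in J$. Hence \eqref{eq:bulk} gives
\[
\frac{\delta V_i(\psi_w+\alpha\zeta)}{P_i}=-\inr{\nu_i}{w}-\alpha h\,1_{i=a}+o(|w|+|\alpha|).
\]
The limiting linear map of $(w,\alpha)$ is invertible, because the $\nu_i$ with $i\ne0,a$ form a basis of $\R^n$. So for each $z$ there are unique $w(z)$ and $\alpha(z)$, linear in $z$ and bounded by $C|z|$, such that
\[
g_z:=[z]-\psi_{w(z)}-\alpha(z)\zeta\qquad\text{satisfies}\qquad\delta V(g_z)=0 .
\]
Write $g^l:=g_{z^l}$, $\alpha_l:=\alpha(z^l)$ and $G:=\sum_{l=0}^k\|g^l\|^2$. By uniqueness, $g_{z(w)}=\inr{p_j-p_i-\n_{ij}}{w}$ on $\Sigma_{ij}$. Therefore
\begin{equation}\label{eq:tilt}
\sum_{i<j}\int_{\Sigma_{ij}}|\n_{ij}-(p_j-p_i)|^2\le CG .
\end{equation}
If $i,j\in J$, then $\psi=-g_{z(\hat e)}$ on $\Sigma_{ij}$. The other interfaces lie in $\partial\Omega_a\cup\partial\Omega_b$, so they have area at most $\cA$ in $T$. Thus
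\begin{equation}\label{eq:slab}
\int_T\psi^2\le CG+\cA .
\end{equation}

\emph{Step 2: the trace.} Fix the cluster, and take the cutoffs $\chi_m$ from Lemma \ref{lem:K}. Put
\[
K_m(f,g):=K(\chi_mf,\chi_mg),\qquad S_m:=\int\chi_m^2|\II|^2 .
\]
We write $E_m$ for any quantity which is $o(1+S_m)$ as $m\to\infty$. Let $g$ be a linear combination of the fields $[z]$, $\psi_w$ and $\zeta$. It is bounded, and $|\nabla g|$ is at most a constant times $1+|\II|$. Applying \eqref{eq:comm} with $\chi=\chi_m$ and with $\chi=\chi_m\phi$, we obtain
\begin{equation}\label{eq:Km}
K_m(\psi_w,g)=E_m,\qquad K_m(\zeta,g)=\int\chi_m^2\inr{\nabla\phi}{\psi\nabla g-g\nabla\psi}+E_m .
\end{equation}
In particular,
\[
K_m(\zeta,\zeta)=\int\chi_m^2\psi^2|\nabla\phi|^2+E_m\ge E_m .
\]
We also have $|\nabla\psi|\le|\II|$ and $|\nabla g^l|\le C(|\II|+|\psi|)$. Since $\nabla\phi$ is supported in $T$, \eqref{eq:Km} and \eqref{eq:slab} give
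\begin{equation}\label{eq:cross}
|K_m(\zeta,g^l)|\le\frac CR\Big(\int_T\psi^2+S_m+G\Big)+E_m\le\frac CR(\cA+S_m+G)+E_m .
\end{equation}

As $m\to\infty$, we have $\delta V(\chi_mg^l)\to0$. So we can make it vanish by changing the coefficients $w(z^l)$ and $\alpha_l$ by amounts which tend to $0$. By \eqref{eq:Km}, this changes $K_m(g^l,g^l)$ by $E_m$. The stability inequality \eqref{eq:stable} therefore gives
\[
K_m(g^l,g^l)\ge\|g^l\|^2+E_m .
\]
Now substitute $[z^l]=g^l+\psi_{w(z^l)}+\alpha_l\zeta$ in \eqref{eq:trace}:
\begin{align*}
-2S_m&=\sum_l\Big(K_m(g^l,g^l)+2\alpha_lK_m(\zeta,g^l)+\alpha_l^2K_m(\zeta,\zeta)\Big)+E_m\\
&\ge G-\frac CR(\cA+S_m+G)+E_m .
\end{align*}
For large $R$ we absorb the terms with $S_m$ and $G$, and let $m\to\infty$. By Fatou's lemma, $\int|\II|^2+G\le\cA$. Together with \eqref{eq:tilt}, this proves the proposition.
\end{proof}

\section{Proof of the Bipyramid Theorem}\label{sec:proof}

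Let $\ell_i(x):=\inr{p_i}{x}-\lambda_i$, with the points $p_i$ of Proposition \ref{prop:flat} and the multipliers $\lambda_i$ of $\Omega$. By \eqref{eq:EL},
\begin{equation}\label{eq:ell}
\ell_j-\ell_i=\inr{p_j-p_i-\n_{ij}}{x}+H_{ij}\quad\text{on }\Sigma_{ij}.
\end{equation}
We write $|\cdot|$ for Lebesgue measure. By Theorem \ref{thm:reg} (i), for almost every pair $(x,y)$ the segment $[y,x]$ meets $\Sigma$ in finitely many points, all of them transversal crossings of $\Sigma^1$.

\begin{proposition}\label{prop:seg}
Along any subsequence on which $V>0$, we have $V\le e^{o(R\Lambda)}\cA+e^{-\Lambda^2}$.
\end{proposition}

\begin{proof}
For each label $j$, let $D_j$ be the set of points $x$ such that $x\in\Omega_i$ and $\ell_j(x)>\ell_i(x)+2k$ for some $i$. Let $D:=\bigcup_j\big(D_j\cap\{\ell_j=\max_l\ell_l\}\big)$.

We first check that $V\le\gamma(D)$. If $x\in\Omega_a\setminus D$, then $\ell_a(x)\ge\ell_j(x)-2k$ for all $j$. Recall that $p_i\to\nu_i$ and $\lambda_i\sim R$ for $i\ge1$. It follows that $|x|\ge(1-o(1))R$, and that $\inr{\nu_a-\nu_j}{x}\ge-o(|x|)$ for $j\in J$. By \eqref{eq:cone} and compactness, $x_e\ge(4\sigma-o(1))|x|>3\sigma R$. The same argument applies to $b$. It remains to estimate $\gamma(D)$.

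Put $\delta:=\Lambda^{-n-1}$. Let $\cB$ be the set of points of the interfaces $\Sigma_{ij}$ at which
\[
|\n_{ij}-(p_j-p_i)|>\delta\quad\text{or}\quad|H_{ij}|>1 .
\]
Proposition \ref{prop:flat} gives $\gamma^{n-1}(\cB)\le C\delta^{-2}\cA$. By \eqref{eq:ell}, we have $|\ell_i-\ell_j|\le2$ on $(\Sigma_{ij}\cap B_{2\Lambda})\setminus\cB$.

Fix $r\le2\Lambda$ and a label $j$ with $|\Omega_j\cap B_r|\ge c_0$, where $c_0$ is half the volume of the unit ball. Take $x\in D_j\cap B_r$ and $y\in\Omega_j\cap B_r$, and assume that
\begin{equation}\label{eq:generic}
|\inr{p_l-p_{l'}}{x-y}|>\delta|x-y|\quad\text{for all }l\ne l'.
\end{equation}
For fixed $x$, this excludes a set of $y$ of volume at most $C\delta\Lambda^n=o(1)$. We claim that, for almost all such pairs, the segment $[y,x]$ meets $\cB$.

Suppose it does not. At a crossing from a cell $l$ to a cell $l'$ we have $\inr{\n_{ll'}}{x-y}>0$, so $\inr{p_{l'}-p_l}{x-y}>-\delta|x-y|$. By \eqref{eq:generic}, this inner product is positive. So the slopes $\inr{p_l}{x-y}$ increase strictly along the segment, and there are at most $k$ crossings. At each crossing $\ell_{l'}-\ell_l\ge-2$, and this difference increases as we continue to $x$. Adding up, we get $\ell_i(x)\ge\ell_j(x)-2k$, where $x\in\Omega_i$. This contradicts $x\in D_j$, and proves the claim.

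For a fixed value of $x-y$, the points $y$ whose segment meets $\cB\cap B_r$ fill a volume of at most $|x-y|\,\cH^{n-1}(\cB\cap B_r)$. Integrating over $x-y\in B_{2r}$ gives
\begin{equation}\label{eq:crofton}
|D_j\cap B_r|\le Cr^{n+1}\cH^{n-1}(\cB\cap B_r)\le C\Lambda^{3n+3}e^{r^2/2}\cA .
\end{equation}

The hypothesis $|\Omega_j\cap B_r|\ge c_0$ holds for $j=0$ and $r\ge1$, since $\gamma(\Omega_0)\to1$. It also holds for $j\ge1$ and $r\ge R+3$. Indeed, $H_j\cap B_{R+3}$ contains a unit ball, the Gaussian density there is at least $\eps^{1+o(1)}$, and $\gamma(H_j\setminus\Omega_j)\le\eps^{1+c}$.

Now consider a shell $B_m\setminus B_{m-1}$ with integer $m\le2\Lambda$. Put $R_-:=\min_{i\ge1}\lambda_i/|p_i|$, so that $R_-\sim R$. If $m\le R_-$, then only $\ell_0$ is maximal in $B_m$, and we use \eqref{eq:crofton} with $j=0$ and $r=m$. Otherwise we use it for all $j$, with $r=\max(m,R+3)$. In both cases $r^2-(m-1)^2=o(R\Lambda)$. So the part of $D$ in the shell has Gaussian measure at most $e^{o(R\Lambda)}\cA$. There are at most $2\Lambda$ shells, and the rest of $\R^n$ has measure at most $e^{-\Lambda^2}$.
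\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that, along a sequence as in Section \ref{sec:min}, the cluster $\Omega$ eventually has the stated form. If $V>0$ on a subsequence, then Propositions \ref{prop:decay} and \ref{prop:seg} give
\[
V\le e^{-(c-o(1))R\Lambda}V+e^{-\Lambda^2}=o(V),
\]
which is impossible. So $V=\cA=0$ for small $\eps$.

By Proposition \ref{prop:flat}, $\II=0$ and $\n_{ij}=p_j-p_i$ on every interface. By \eqref{eq:ell}, $\ell_i=\ell_j$ on $\Sigma_{ij}$. Consider the function which equals $\ell_i$ on $\Omega_i$. Along almost every segment it is continuous and piecewise affine, with increasing slopes. It is therefore convex on the segment. It follows that $\ell_i\ge\ell_j$ almost everywhere on $\Omega_i$, for all $i,j$. Thus $\Omega=\Omega(p,\lambda)$ up to null-sets.

Now $p\to\nu$ and $\lambda/R\to(1,\dots,1)$. By Lemma \ref{lem:bip}, every pair other than $\{a,b\}$ has an interface in the limiting cluster. This property is stable under small changes of the parameters and under dilation, so it also holds for $\Omega$. For each such pair, $|p_i-p_j|=|\n_{ij}|=1$. Hence $p$ is an orthogonal image of $\nu$. By Lemma \ref{lem:bip}, $\Omega$ is the Voronoi cluster of a regular bipyramid with apex labels $a,b$, and $\per(\Omega)=\Psi_\nu(v)$.

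Suppose that, on a subsequence, some bubble $d\notin\{a,b\}$ is smaller than one of the apexes, say $v_d<v_b$. The pair $\{a,b\}$ minimizes $\hat v_a\hat v_b$, so $\hat v_b\le\hat v_d$, and therefore $v_b/v_d\to1$. By Lemmas \ref{lem:bip} and \ref{lem:order}, the bipyramid cluster with volumes $v$ and apexes $a,d$ has smaller perimeter than $\Omega$. This contradicts minimality.

Every sequence of minimizers with $\eps\to0$ has a subsequence of the kind just considered. So there is $\eps_0$ such that all minimizers with $\eps\le\eps_0$ have the stated form. By Lemmas \ref{lem:model} and \ref{lem:bip}, a bipyramid cluster is determined, up to an orthogonal map, by its volumes and its apex labels. Any two choices of two smallest bubbles differ by a permutation which preserves $v$. Since a minimizer exists, this gives both the converse and the uniqueness.
\end{proof}

\section{Concluding Remarks}

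\subsection{Strongly convex potentials}

Let $\mu=e^{-\Theta}dx$ be a probability measure on $\R^n$, with $\Theta$ smooth and $\nabla^2\Theta\ge\varkappa\,\mathrm{Id}$ for some $\varkappa>0$. The argument with Caffarelli's contraction theorem in \cite[Section 9.1]{MN18} does not depend on the number of cells. It shows that the $k$-bubble profile of $\mu$ is at least $\sqrt\varkappa\,I_{n,k}$. For $k=n+1$ and volumes as in Theorem \ref{thm:main}, the sharp lower bound for such measures is therefore $\sqrt\varkappa$ times the perimeter of the bipyramid cluster. By Theorem \ref{thm:kissing} (i), applied in dimensions $n$ and $n+1$, this exceeds the dimension-free bound $\sqrt\varkappa\,I_m$ of \cite{LWWXZ} by $(1+o(1))\sqrt\varkappa\,\Gamma_{ab}$.

\subsection{What remains open}

We have not proved the Bipyramid Conjecture for all volumes, even in the plane, and our argument gives no explicit value of $\eps_0$. Smallness of the bubbles is used to separate their interactions in Section \ref{sec:kissing}, and to make the slab between the apex cells wide. For $k\ge n+2$, Theorem \ref{thm:kissing} describes the minimizers only asymptotically. It also shows that a complete solution for all $k$ would determine the kissing number of $\R^n$. It would be interesting to know whether the Voronoi cluster defined by the origin and the roots of $E_8$ is exactly minimizing for $240$ small equal bubbles.

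\begin{thebibliography}{99}

\bibitem{BL} D.~Bakry and M.~Ledoux. L\'evy--Gromov's isoperimetric inequality for an infinite-dimensional diffusion generator. \emph{Invent. Math.} 123 (1996), 259--281.

\bibitem{BS} E.~Bannai and N.~J.~A. Sloane. Uniqueness of certain spherical codes. \emph{Canad. J. Math.} 33 (1981), 437--449.

\bibitem{BBJ} M.~Barchiesi, A.~Brancolini and V.~Julin. Sharp dimension free quantitative estimates for the Gaussian isoperimetric inequality. \emph{Ann. Probab.} 45 (2017), 668--697.

\bibitem{BJ} M.~Barchiesi and V.~Julin. Symmetry of minimizers of a Gaussian isoperimetric problem. arXiv:1805.03161.

\bibitem{Bob} S.~G. Bobkov. An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space. \emph{Ann. Probab.} 25 (1997), 206--214.

\bibitem{El} R.~Eldan. A two-sided estimate for the Gaussian noise stability deficit. \emph{Invent. Math.} 201 (2015), 561--624.

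\bibitem{He} S.~Heilman. The structure of Gaussian minimal bubbles. arXiv:1805.10203.

\bibitem{HMRR} M.~Hutchings, F.~Morgan, M.~Ritor\'e and A.~Ros. Proof of the double bubble conjecture. \emph{Ann. of Math.} 155 (2002), 459--489.

\bibitem{LWWXZ} C.~Lu, Gaoming Wang, Guofang Wang, C.~Xia and X.~Zhang. L\'evy--Gromov isoperimetric inequalities for clusters. arXiv:2612.38858.

\bibitem{LWXZ} C.~Lu, Guofang Wang, C.~Xia and X.~Zhang. Spherical and Euclidean multi-bubble problems: critical case. arXiv:2612.11573.

\bibitem{Maggi} F.~Maggi. \emph{Sets of Finite Perimeter and Geometric Variational Problems}. Cambridge University Press, 2012.

\bibitem{Mi} E.~Milman. Multi-bubble isoperimetric problems. arXiv:2510.07078.

\bibitem{MN18} E.~Milman and J.~Neeman. The Gaussian double-bubble conjecture. arXiv:1801.09296.

\bibitem{MN22} E.~Milman and J.~Neeman. The Gaussian double-bubble and multi-bubble conjectures. \emph{Ann. of Math.} 195 (2022), 89--206. arXiv:1805.10961.

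\bibitem{MN25} E.~Milman and J.~Neeman. The structure of isoperimetric bubbles on $\R^n$ and $\mathbb S^n$. arXiv:2205.09102.

\bibitem{MX} E.~Milman and B.~Xu. Standard bubbles (and other M\"obius-flat partitions) on model spaces are stable. arXiv:2504.11185.

\bibitem{MoN} E.~Mossel and J.~Neeman. Robust dimension free isoperimetry in Gaussian space. \emph{Ann. Probab.} 43 (2015), 971--991.

\bibitem{Sch} G.~Schechtman. Approximate Gaussian isoperimetry for $k$ sets. arXiv:1102.4102.

\bibitem{W} Z.~Wang. Sullivan's multi-bubble isoperimetric conjecture and its spherical analogue. arXiv:2612.10723.

\end{thebibliography}

\end{document}
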